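\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Arg}{Arg}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Positive dilations from Cauchy's formula]{Positive dilations of analytic semigroups\\ from Cauchy's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47A60; Secondary 47D06, 47A20}
\keywords{Dilation, $H^\infty$ functional calculus, analytic semigroup, positive contraction, Ritt operator}

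\begin{abstract}
Arhancet, Fackler and Le Merdy proved that an analytic semigroup on $L^p$, $1<p<\infty$, with a bounded $H^\infty$ calculus of angle less than $\frac\pi2$ dilates to a bounded analytic semigroup of positive contractions on another $L^p$-space. We deduce this from Cauchy's formula and the orthogonality of the coordinates of the infinite torus. The proof uses no square function estimates, Gaussian analysis or fractional powers, and the dilating semigroup is explicit. The argument also applies to every reflexive Banach space and to Ritt operators.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Weis \cite[Remark 4.c]{Weis}, a bounded analytic semigroup of positive contractions on an $L^p$-space, $1<p<\infty$, has a negative generator whose $H^\infty$ functional calculus is bounded on one of the sectors
$$
\Sigma_\theta=\{z\in\C^*\,:\,|\Arg z|<\theta\}
$$
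with $\theta<\frac\pi2$. Arhancet, Fackler and Le Merdy \cite[Theorem 1.1]{AFL} showed that, up to dilation, there are no other examples. The purpose of this paper is to give a short proof of their theorem.

\begin{thm}\label{main}
Let $1<p<\infty$, let $\Omega$ be a measure space, and let $-A$ generate a bounded analytic semigroup $(T_t)_{t\geq0}$ on $L^p(\Omega)$. Suppose that $A$ has a bounded $H^\infty(\Sigma_\theta)$ functional calculus, where $0<\theta<\frac\pi2$. Then one can find a measure space $\Omega'$, a bounded analytic semigroup $(R_t)_{t\geq0}$ of positive contractions on $L^p(\Omega')$, and bounded operators $J\colon L^p(\Omega)\to L^p(\Omega')$ and $Q\colon L^p(\Omega')\to L^p(\Omega)$ with
$$
T_t=QR_tJ,\qquad t\geq0.
$$
\end{thm}

A weaker statement, involving quotients of subspaces, is due to Fackler \cite{Fac}. The proof in \cite{AFL} refines the dilation theorem of Fr\"ohlich and Weis \cite{FW}. It first replaces $A$ by a fractional power $A^\alpha$, $\alpha>1$. It then applies the square function estimates of \cite{CDMY,KW2} to $A^\alpha$ and its adjoint, obtains a group of positive isometries by Gaussian second quantization, and returns to $A$ by subordination. A second route \cite[Remark 6.4]{AFL} replaces second quantization by an ultraproduct construction. Extensions to commuting families can be found in \cite{ArLM,LMR}, and dilations on generalized square function spaces in \cite[Section 5.2]{KLW}.

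Our proof rests on one scalar identity. We write $e^{-tz}$ as a matrix coefficient of a fixed Markov semigroup, between two functions on a probability space that are holomorphic in $z\in\Sigma_\theta$ and \emph{uniformly bounded}. Substituting $A$ for $z$ gives the dilation. The boundedness of $J$ and $Q$ is then immediate from the hypothesis, so the geometry of the underlying space plays no role.

Two ideas are borrowed. The first is to cut a Cauchy integral into lacunary pieces, take a square root of its kernel, and bound the resulting sums with unimodular coefficients by the functional calculus. This comes from Kalton and Weis \cite[Lemma 4.1 and the proof of Theorem 4.4]{KW1}; see \cite{FM,HH} for related decompositions. The second is to obtain positivity from measure preserving maps of a product space, and analyticity by averaging a group. This is done in \cite[Theorems 4.1 and 5.6]{AFL}. What we add is to \emph{rotate} the random coefficients, each at the speed of its own scale, and to average the rotations against a shifted Poisson kernel. The Fourier transform of this kernel produces exactly the values of $e^{-t\lambda}$ on the contour of integration.

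Section \ref{sec:prelim} recalls the functional calculus. Section \ref{sec:torus} contains the semigroup and the scalar identity, and Theorem \ref{main} follows in Section \ref{sec:dilation}. Section \ref{sec:ritt}, which is not needed for Theorem \ref{main}, treats Ritt operators by a change of contour.

Throughout, Banach spaces are complex, $\B(X)$ is the algebra of bounded operators on $X$, and $\T$ is the unit circle. Contours are oriented counterclockwise. A bounded analytic semigroup is a $C_0$-semigroup with a bounded holomorphic extension $\Sigma_\delta\to\B(X)$ for some $\delta>0$. We will use the inequality
\begin{equation}\label{angle}
|a\pm b|\geq\bigl|\sin\Arg(a/b)\bigr|\,\max\{|a|,|b|\},\qquad a,b\in\C^*,
\end{equation}
which follows by taking the imaginary parts of $a/b\pm1$ and $1\pm b/a$.

\section{Preliminaries}\label{sec:prelim}

Let $-A$ generate a bounded analytic semigroup $(T_t)_{t\geq0}$ on a Banach space $X$. Then $A$ is sectorial of some type $\mu<\frac\pi2$. Let $\mu<\beta<\theta<\frac\pi2$. If $f\in H^\infty(\Sigma_\theta)$ decays like a positive power of $\min\{|z|,|z|^{-1}\}$, one sets
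\begin{equation}\label{calculus}
f(A)=\frac1{2\pi i}\int_{\partial\Sigma_\beta}f(z)(z-A)^{-1}\,dz.
\end{equation}
The $H^\infty(\Sigma_\theta)$ calculus of $A$ is bounded if there is a constant $K$ with $\norm{f(A)}\leq K\norm f_\infty$ for all such $f$. Assume that this holds, and that
\begin{equation}\label{split}
X=\Ker A\oplus X_1,\qquad\text{where } X_1=\overline{\Ran A}.
\end{equation}
The decomposition \eqref{split} is automatic when $X$ is reflexive \cite[Proposition 2.1.1]{Haase}.

We need only the following basic facts, for which see \cite[Sections 2.1, 3.4 and 5.3]{Haase} or \cite[Chapter 10]{HNVW}. The part $A_1$ of $A$ in $X_1$ is sectorial with dense range. Its calculus extends to a bounded algebra homomorphism $f\mapsto f(A_1)$ from $H^\infty(\Sigma_\theta)$ to $\B(X_1)$, which takes $e_t(z)=e^{-tz}$ to the restriction of $T_t$. For $g(z)=z(1+z)^{-2}$, the range of $g(A_1)$ is dense in $X_1$.

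Let $P$ be the projection onto $\Ker A$ along $X_1$, and put $\Phi(f)=f(A_1)(\Id-P)$. Then $\Phi\colon H^\infty(\Sigma_\theta)\to\B(X)$ is a bounded homomorphism, and
\begin{equation}\label{Phi}
P\Phi(f)=\Phi(f)P=0,\qquad T_t=P+\Phi(e_t).
\end{equation}

\begin{lemma}\label{fubini}
Let $(S,m)$ be a probability space and let $f\colon S\times\Sigma_\theta\to\C$ be bounded, measurable, and holomorphic in the second variable. For every $x\in X$, the function $\sigma\mapsto\Phi(f(\sigma,\cdot))x$ is bounded and strongly measurable, and
$$
\int_S\Phi(f(\sigma,\cdot))x\,dm(\sigma)=\Phi\Bigl(z\mapsto\int_Sf(\sigma,z)\,dm(\sigma)\Bigr)x.
$$
\end{lemma}

\begin{proof}
The operators $\Phi(f(\sigma,\cdot))$ are uniformly bounded and vanish on $\Ker A$. By density we may therefore assume that $x=g(A_1)x'$ with $x'\in X_1$. Then
$$
\Phi(f(\sigma,\cdot))x=\frac1{2\pi i}\int_{\partial\Sigma_\beta}f(\sigma,z)\,g(z)(z-A)^{-1}x'\,dz.
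$$
Since $g(z)(z-A)^{-1}x'$ is integrable on $\partial\Sigma_\beta$, Fubini's theorem gives the result.
\end{proof}

\section{A semigroup on the infinite torus}\label{sec:torus}

Let $\Omega_0=[0,1]\times\T^\Z$, with the product $d\omega$ of Lebesgue measure and normalized Haar measure. For $\omega=(r,\zeta)\in\Omega_0$ and $s\in\R$, set
$$
\bar\omega=\bigl(r,(\bar\zeta_k)_{k\in\Z}\bigr),\qquad
\tau_s\omega=\bigl(r,(\exp(-ise^{r+k})\,\zeta_k)_{k\in\Z}\bigr).
$$
The flow $(\tau_s)$ is continuous and preserves the measure. Hence, for any Banach space $X$ and $1\leq p<\infty$, the operators $U_sF=F\circ\tau_s$ form a group of isometries of $L^p(\Omega_0;X)$. This group is strongly continuous, as one checks on the dense subspace of continuous functions.

Fix $\nu\in(0,\frac\pi2)$. For $t>0$, consider the probability density
$$
\kappa_t(s)=\frac1\pi\,\frac{t\cos\nu}{(s-t\sin\nu)^2+(t\cos\nu)^2},\qquad s\in\R.
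$$
This is the Poisson kernel at height $t\cos\nu$, shifted by $t\sin\nu$. Its Fourier transform is
\begin{equation}\label{fourier}
\int_\R e^{\mp is\rho}\,\kappa_t(s)\,ds=\exp(-t\rho e^{\pm i\nu}),\qquad\rho\geq0.
\end{equation}
Define $R_0=\Id$ and
\begin{equation}\label{Rt}
R_tF=\int_\R\kappa_t(s)\,U_sF\,ds,\qquad t>0,\quad F\in L^p(\Omega_0;X).
\end{equation}

\begin{lemma}\label{semigroup}
The family $(R_t)_{t\geq0}$ is a bounded analytic semigroup of contractions on $L^p(\Omega_0;X)$. If $X$ is a Banach lattice, every $R_t$ is positive.
\end{lemma}

\begin{proof}
Each $R_t$ is an average of the isometries $U_s$, which are positive in the lattice case. By \eqref{fourier} we have $\kappa_t*\kappa_{t'}=\kappa_{t+t'}$, so $R_tR_{t'}=R_{t+t'}$. The formula $R_tF=\int\kappa_1(s)U_{ts}F\,ds$ gives strong continuity.

Let $0<\delta<\frac\pi2-\nu$. The denominator in $\kappa_t(s)$ factors as $(s-ite^{-i\nu})(s+ite^{i\nu})$. By \eqref{angle}, $\kappa_t(s)$ is thus defined for all $t\in\Sigma_\delta$, and
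$$
|\kappa_t(s)|\leq\frac1{\pi\cos^2(\nu+\delta)}\,\frac{|t|}{\max\{|s|,|t|\}^2}.
$$
The last fraction has integral $4$ over $s\in\R$. So $t\mapsto\kappa_t$ is a bounded holomorphic map from $\Sigma_\delta$ to $L^1(\R)$, and \eqref{Rt} extends $t\mapsto R_t$ boundedly and holomorphically to $\Sigma_\delta$.
\end{proof}

We come to the scalar identity.

\begin{prop}\label{scalar}
Let $0<\theta<\nu$. There is a bounded measurable function $u\colon\Omega_0\times\Sigma_\theta\to\C$, holomorphic in the second variable, such that
\begin{equation}\label{identity}
e^{-tz}=\int_\R\int_{\Omega_0}u(\bar\omega,z)\,u(\tau_s\omega,z)\,\kappa_t(s)\,d\omega\,ds,\qquad t>0,\quad z\in\Sigma_\theta.
\end{equation}
\end{prop}

\begin{proof}
For $t\geq0$ and $z\in\Sigma_\theta$, Cauchy's formula gives
$$
e^{-tz}=\frac1{2\pi i}\int_{\partial\Sigma_\nu}e^{-t\lambda}\Bigl(\frac1{\lambda-z}-\frac1{\lambda+z}\Bigr)\,d\lambda,
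$$
because the integrand is $O(|\lambda|^{-2})$ at infinity in $\overline{\Sigma_\nu}$ and $z$ is its only pole there. Parametrize the two rays by $\lambda_\pm=e^{y\pm i\nu}$, $y\in\R$. The formula becomes
\begin{equation}\label{cauchy}
e^{-tz}=\sum_\pm\int_\R e^{-t\lambda_\pm}H_\pm(y,z)\,dy,\qquad
H_\pm(y,z)=\pm\frac i\pi\,\frac{\lambda_\pm z}{(\lambda_\pm-z)(\lambda_\pm+z)}.
\end{equation}
Since $\nu-\theta\leq|\Arg(\lambda_\pm/z)|\leq\pi-(\nu-\theta)$, inequality \eqref{angle} yields
\begin{equation}\label{decay}
|H_\pm(y,z)|\leq\frac{e^{-|y-\log|z||}}{\pi\sin^2(\nu-\theta)}.
\end{equation}

The function $H_\pm$ has no zero on the convex set $\R\times\Sigma_\theta$. It therefore has a continuous square root $h_\pm$, which is holomorphic in $z$. For $\omega=(r,\zeta)$, define
\begin{equation}\label{u}
u(\omega,z)=\sum_{k\in\Z}\bigl(\zeta_k\,h_+(r+k,z)+\bar\zeta_k\,h_-(r+k,z)\bigr).
\end{equation}
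By \eqref{decay} the series converges absolutely and locally uniformly. Its sum is bounded, because $\sum_ke^{-|k-a|/2}\leq2/(1-e^{-1/2})$ for every real $a$.

The functions $\zeta_k,\bar\zeta_k$ $(k\in\Z)$ are orthonormal in $L^2(\T^\Z)$. Integrating first in $\zeta$, we get
\begin{equation}\label{flow}
\begin{split}
\int_{\Omega_0}u(\bar\omega,z)\,u(\tau_s\omega,z)\,d\omega
&=\int_0^1\sum_{k\in\Z}\sum_\pm\exp(\mp ise^{r+k})\,h_\pm(r+k,z)^2\,dr\\
&=\sum_\pm\int_\R\exp(\mp ise^y)\,H_\pm(y,z)\,dy.
\end{split}
\end{equation}
Now integrate against $\kappa_t(s)\,ds$. By \eqref{fourier}, this replaces $\exp(\mp ise^y)$ by $e^{-t\lambda_\pm}$. So \eqref{identity} follows from \eqref{cauchy}.
\end{proof}

\section{Dilations of analytic semigroups}\label{sec:dilation}

\begin{thm}\label{general}
Let $0<\theta<\nu<\frac\pi2$ and $1\leq p<\infty$. Let $-A$ generate a bounded analytic semigroup $(T_t)_{t\geq0}$ on a Banach space $X$. Suppose that $A$ has a bounded $H^\infty(\Sigma_\theta)$ calculus and satisfies \eqref{split}. Then there are bounded operators $J\colon X\to L^p(\Omega_0;X)$ and $Q\colon L^p(\Omega_0;X)\to X$ such that the semigroup \eqref{Rt} satisfies
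$$
T_t=QR_tJ,\qquad t\geq0.
$$
\end{thm}

\begin{proof}
Take $u$ from Proposition \ref{scalar} and put $V(\omega)=P+\Phi(u(\omega,\cdot))$. Since $u$ is bounded, $M=\sup_\omega\norm{V(\omega)}$ is finite. Set
$$
(Jx)(\omega)=V(\omega)x,\qquad QF=\int_{\Omega_0}V(\bar\omega)F(\omega)\,d\omega.
$$
The functions involved are strongly measurable by Lemma \ref{fubini} (for $Q$, approximate $F$ by simple functions). As $\Omega_0$ is a probability space, $\norm J\leq M$ and $\norm Q\leq M$.

By \eqref{Phi} and the multiplicativity of $\Phi$,
$$
V(\bar\omega)V(\tau_s\omega)=P+\Phi\bigl(u(\bar\omega,\cdot)\,u(\tau_s\omega,\cdot)\bigr).
$$
Let $t>0$ and $x\in X$. Applying Lemma \ref{fubini} to the measure $\kappa_t(s)\,d\omega\,ds$ and using \eqref{identity}, we obtain
$$
QR_tJx=\int_\R\int_{\Omega_0}V(\bar\omega)V(\tau_s\omega)x\;\kappa_t(s)\,d\omega\,ds=Px+\Phi(e_t)x=T_tx.
$$
The case $t=0$ follows by strong continuity.
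\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The space $X=L^p(\Omega)$ is reflexive, so Theorem \ref{general} applies with any $\nu\in(\theta,\frac\pi2)$. Let $\Omega'=\Omega_0\times\Omega$. Then $L^p(\Omega_0;X)=L^p(\Omega')$ as Banach lattices, and Lemma \ref{semigroup} shows that $(R_t)_{t\geq0}$ has the required properties. (If $\Omega$ is not $\sigma$-finite, use the Carath\'eodory product measure. Every element of either space then lives on $\Omega_0\times\Omega_1$ for some $\sigma$-finite $\Omega_1\subset\Omega$, so the identification still holds.)
\end{proof}

\begin{remark}
(1) Formulas \eqref{cauchy}--\eqref{flow} remain valid for $\nu=\frac\pi2$. In that case the right-hand side of \eqref{flow} already equals $e^{-sz}$ for $s\geq0$, and the proof above gives
$$
T_t=QU_tJ,\qquad t\geq0.
$$
Thus the isometric dilation of \cite[Theorem 4.5]{AFL} exists without the assumption that $X$ and $X^*$ have finite cotype.

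(2) On a UMD space, \cite[Theorem 5.6]{AFL} gives a dilation as in Theorem \ref{general} whose negative generator again has a bounded $H^\infty$ calculus. We do not study this additional property. On $L^p$-spaces it follows from Weis's theorem.
\end{remark}

\section{Dilations of Ritt operators}\label{sec:ritt}

Recall that $T\in\B(X)$ is a Ritt operator if the sequences $T^n$ and $n(T^n-T^{n-1})$ are bounded. For $0<\gamma<\frac\pi2$, the Stolz domain $B_\gamma$ is the interior of the convex hull of $1$ and the disc $\{|z|<\sin\gamma\}$. There is a constant $C$, depending on $\gamma$, such that $|1-z|\leq C(1-|z|)$ on $B_\gamma$. The $H^\infty(B_\gamma)$ calculus of $T$ is defined as in \eqref{calculus}, with a smaller Stolz domain as contour and with functions decaying like a positive power of $|1-z|$; see \cite[Section 2]{LM}.

For $X=L^p(\Omega)$, the next theorem gives the dilation of \cite[Theorem 5.2]{AFL}.

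\begin{thm}
Let $1\leq p<\infty$, and let $T$ be a Ritt operator with a bounded $H^\infty(B_\gamma)$ calculus on a reflexive Banach space $X$. If $\nu$ is close enough to $\frac\pi2$, there are bounded operators $J\colon X\to L^p(\Omega_0;X)$ and $Q\colon L^p(\Omega_0;X)\to X$ such that
$$
T^n=QR_1^nJ,\qquad n\geq0.
$$
The operator $R_1$ is a contractive Ritt operator, and it is positive if $X$ is a Banach lattice.
\end{thm}

\begin{proof}
The last sentence follows from Lemma \ref{semigroup}, since analyticity gives $\norm{\frac d{dt}R_t}=O(1/t)$.

Let $P$ be the mean ergodic projection of $T$ and let $g_n(z)=1-\frac1n\sum_{j<n}z^j$. Then $g_n(1)=0$, $|g_n|\leq2$ on $B_\gamma$, and $g_n(T)\to\Id-P$ strongly. For $f\in H^\infty(B_\gamma)$, the uniformly bounded operators $(fg_n)(T)$ therefore converge strongly. Their limit $\Phi(f)$ is determined by
$$
\Phi(f)P=0,\qquad\Phi(f)(\Id-T)=(fg)(T),\quad\text{where now } g(z)=1-z.
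$$
It follows that $\Phi$ is a bounded homomorphism with $P\Phi(f)=0$ and $T^n=P+\Phi(z^n)$. Lemma \ref{fubini} holds with the same proof. It remains to find the function $u$.

Put $c=\cot\nu$ and consider the Jordan curve $\Gamma=\{e^{-c|\xi|+i\xi}:|\xi|\leq\pi\}$, which surrounds $0$. Apart from the point $1$, it consists of the two arcs
$$
\eta_\pm=e^{-\lambda_\pm},\qquad\lambda_\pm=e^{y\pm i\nu},\qquad y\leq y_0=\log(\pi/\sin\nu).
$$
For $\eta=e^{-c|\xi|+i\xi}\in\Gamma$ we have
$$
1-|\eta|\leq c|\xi|,\qquad|1-\eta|\geq2|\eta|^{1/2}\bigl|\sin\tfrac\xi2\bigr|\geq\tfrac2\pi e^{-c\pi/2}|\xi|.
$$
So if $\nu$ is close enough to $\frac\pi2$, then $2C(1-|\eta|)\leq|1-\eta|$ on $\Gamma$. Fix such a $\nu$. Note also that $|1-\eta_\pm|$ is comparable to $e^y$.

Let $z\in B_\gamma$ and $\eta\in\Gamma$. Adding the inequalities
$$
C|\eta-z|\geq C(|\eta|-|z|)\geq|1-z|-\tfrac12|1-\eta|,\qquad|\eta-z|\geq|1-\eta|-|1-z|
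$$
gives $(2C+2)|\eta-z|\geq|1-\eta|$. Taking real parts gives $C|2-z-\eta|\geq C(1-|z|)\geq|1-z|$. By the triangle inequality,
\begin{equation}\label{separation}
\min\{|\eta-z|,|2-z-\eta|\}\geq\frac{\max\{|1-\eta|,|1-z|\}}{2C+3}.
\end{equation}
In particular, the connected set $B_\gamma$ misses $\Gamma$ and contains $0$, so it lies inside $\Gamma$. The point $2-z$ lies outside. Hence, for $n\geq0$,
$$
z^n=\frac1{2\pi i}\int_\Gamma\eta^n\Bigl(\frac1{\eta-z}+\frac1{2-z-\eta}\Bigr)\,d\eta
=\sum_\pm\int_{-\infty}^{y_0}e^{-n\lambda_\pm}H_\pm(y,z)\,dy,
$$
where now
$$
H_\pm(y,z)=\pm\frac1{\pi i}\,\frac{\lambda_\pm\eta_\pm(1-z)}{(\eta_\pm-z)(2-z-\eta_\pm)}.
$$
By \eqref{separation}, $|H_\pm(y,z)|$ is at most a constant times $e^{-|y-\log|1-z||}$. Choose continuous square roots $h_\pm$ of $H_\pm$ on $(-\infty,y_0]\times B_\gamma$, extend $h_\pm$ and $H_\pm$ by $0$ for $y>y_0$, and define $u$ by \eqref{u}. As before, $u$ is bounded, measurable and holomorphic in $z$, and it satisfies \eqref{flow}. Consequently the right-hand side of \eqref{identity} equals $z^n$ when $t=n\geq1$, and \eqref{flow} equals $1$ when $s=0$. With $J$ and $Q$ defined as in the proof of Theorem \ref{general}, we obtain $QR_nJ=P+\Phi(z^n)=T^n$ for all $n\geq0$.
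\end{proof}

\begin{thebibliography}{HNVW17}

\bibitem[AFL17]{AFL} C. Arhancet, S. Fackler and C. Le Merdy, \emph{Isometric dilations and $H^\infty$ calculus for bounded analytic semigroups and Ritt operators}, Trans. Amer. Math. Soc. \textbf{369} (2017), 6899--6933; arXiv:1504.00471.

\bibitem[ALM19]{ArLM} O. Arrigoni and C. Le Merdy, \emph{$H^\infty$-functional calculus for commuting families of Ritt operators and sectorial operators}, arXiv:1907.03991.

\bibitem[CDMY96]{CDMY} M. Cowling, I. Doust, A. McIntosh and A. Yagi, \emph{Banach space operators with a bounded $H^\infty$ functional calculus}, J. Austral. Math. Soc. Ser. A \textbf{60} (1996), 51--89.

\bibitem[Fac14]{Fac} S. Fackler, \emph{On the structure of semigroups on $L_p$ with a bounded $H^\infty$-calculus}, Bull. Lond. Math. Soc. \textbf{46} (2014), 1063--1076.

\bibitem[FM98]{FM} E. Franks and A. McIntosh, \emph{Discrete quadratic estimates and holomorphic functional calculi in Banach spaces}, Bull. Austral. Math. Soc. \textbf{58} (1998), 271--290.

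\bibitem[FW06]{FW} A. M. Fr\"ohlich and L. Weis, \emph{$H^\infty$ calculus and dilatations}, Bull. Soc. Math. France \textbf{134} (2006), 487--508.

\bibitem[HH13]{HH} B. H. Haak and M. Haase, \emph{Square function estimates and functional calculi}, arXiv:1311.0453.

\bibitem[Haa06]{Haase} M. Haase, \emph{The functional calculus for sectorial operators}, Operator Theory: Advances and Applications, vol. 169, Birkh\"auser, 2006.

\bibitem[HNVW17]{HNVW} T. Hyt\"onen, J. van Neerven, M. Veraar and L. Weis, \emph{Analysis in Banach spaces, Volume II}, Springer, 2017.

\bibitem[KLW19]{KLW} N. J. Kalton, E. Lorist and L. Weis, \emph{Euclidean structures and operator theory in Banach spaces}, arXiv:1912.09347.

\bibitem[KW01]{KW1} N. J. Kalton and L. Weis, \emph{The $H^\infty$-calculus and sums of closed operators}, Math. Ann. \textbf{321} (2001), 319--345.

\bibitem[KW14]{KW2} N. J. Kalton and L. Weis, \emph{The $H^\infty$-functional calculus and square function estimates}, arXiv:1411.0472.

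\bibitem[LM14]{LM} C. Le Merdy, \emph{$H^\infty$ functional calculus and square function estimates for Ritt operators}, Rev. Mat. Iberoam. \textbf{30} (2014), 1149--1190.

\bibitem[LMR26]{LMR} C. Le Merdy and M. N. Reshmi, \emph{Connecting $H^\infty$-functional calculus and isometric dilations for commuting families of Ritt$_E$ operators}, arXiv:2606.28214.

\bibitem[Wei01]{Weis} L. Weis, \emph{A new approach to maximal $L_p$-regularity}, Evolution equations and their applications in physical and life sciences, Lecture Notes in Pure and Appl. Math., vol. 215, Dekker, 2001, pp. 195--214.

\end{thebibliography}

\end{document}
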